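\documentclass[10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\f}{\varphi}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The range of the intrinsic endomorphisms and the structure of\\ $\calH$-parallel almost contact metric manifolds}
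\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agricola, Di Pinto, Dileo and Kuhrt sorted $\calH$-parallel almost contact metric manifolds into classes by linear conditions on two intrinsic endomorphisms $(S,h)$. We show that $(S,h)$ always satisfies two quadratic identities, and that in every dimension their solution set is exactly the closure of the set of values taken by $(S,h)$.

We then determine the local structure of the $\calH$-parallel manifolds with complete Killing Reeb field. Apart from two elementary families, they are products of a K\"ahler manifold and the canonical circle bundle of a K\"ahler surface. Without any completeness assumption, a connected $\calH$-parallel manifold has a characteristic connection if and only if it is quasi-Sasakian or locally such a product, over a surface of suitably normalized constant positive scalar curvature.
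\end{abstract}

\tableofcontents

\section{Introduction}

For an almost contact metric manifold $(M^{2n+1},\f,\xi,\eta,g)$, the covariant derivative $\nabla^g\Phi$ of the fundamental form has twelve irreducible components $\calC_1,\dots,\calC_{12}$ \cite{CG}. Agricola, Di Pinto, Dileo and Kuhrt \cite{ADDK} call $M$ \emph{$\calH$-parallel} if $\nabla^g\Phi$ vanishes on $\calH=\ker\eta$, that is, if it lies in $\calD_2\oplus\calD_3=\calC_5\oplus\dots\oplus\calC_{12}$. Their flowchart \cite[Theorem 3.1]{ADDK} reads off the class of such a manifold from the \emph{intrinsic endomorphisms}
\[S=\f\circ\nabla^g\xi,\qquad h=\tfrac12\Lie_\xi\f .\]
They deduce that it has a characteristic connection in the sense of \cite{FI} exactly when its class is $\calC_6\oplus\calC_7\oplus\calC_{\min}$, for a certain subspace $\calC_{\min}\subset\calC_{10}\oplus\calC_{11}$ \cite[Theorem 4.10]{ADDK}. Both theorems are statements of pointwise linear algebra. They do not say which pairs $(S,h)$ occur, or which manifolds belong to a given class.

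Our first goal is to find the range of $(S,h)$. Let $Q\subset\calH\otimes\C$ be the $(-i)$-eigenbundle of $\f$. Every $\calH$-parallel manifold satisfies
\[\big(d\eta\wedge(\xi\lrcorner\, d\Phi)\big)\big|_\calH=0,\qquad
\cyc_{X,Y,Z}\,d\eta(X,Y)\,\f hZ=0\quad(X,Y,Z\in Q),\]
and these are quadratic equations in $(S,h)$. We prove that there is no further closed condition: the values that occur are dense in the solution set (Theorem \ref{thm:range}). In fact every solution occurs if $\dim M\le5$, or if $d\eta|_\calH$ has rank different from $4$. On one explicit part of the rank $4$ locus we obtain density only, and we do not know whether all of its points occur. The first identity comes from $d^2\Phi=0$, which Mart\'in Cabrera \cite{MC1,MC2} used to exclude many Chinea-Gonzalez types. As an application, a manifold of class $\calC_9\oplus\calC_{10}$ on which $\eta$ is a contact form has dimension $5$. Loiudice \cite{Lo} showed that its dimension is $1$ modulo $4$, and obtained dimension $5$ under a curvature assumption.

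Our second goal is to describe the manifolds themselves when $\xi$ is Killing. These are the generalized quasi-Sasakian manifolds of \cite{Pu,DD}. Wherever $h$ and $d\eta$ are both non-zero, $M$ is locally the product of a K\"ahler manifold and an explicit circle bundle over a K\"ahler surface $B$, which can be arbitrary (Theorem \ref{thm:Killing}). The Killing assumption cannot be dropped (Example \ref{ex:nonsplit}). Such a product has a characteristic connection exactly when the scalar curvature of $B$ is a prescribed positive constant. The torsion is then parallel exactly when the Ricci tensor of $B$ is parallel (Theorem \ref{thm:char}). This turns the algebraic criterion of \cite{ADDK} into a list of geometries.

The closest earlier results concern Einstein bases. Nearly Sasakian and nearly cosymplectic $5$-manifolds come from Sasaki-Einstein ones \cite{CD}, and nearly cosymplectic manifolds of higher dimension split \cite{DDY}. After a constant rescaling of $\eta$, these two papers already give the local description of the pure class $\calC_{\min}$, and of the classes called $\calC(\kappa)$ below for $\kappa>0$. Our models over positive K\"ahler-Einstein surfaces are the deformations considered in \cite{CDN}, and examples in $\calC_{10}\oplus\calC_{11}$ were given by Puhle \cite{Pu}. For contact forms, a related link between $d\eta$ and transverse Ricci forms appears in Galaev's work on horizontal holonomy \cite{Ga}. Our proofs do not use these results.

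\section{Tools for $\calH$-parallel structures}

\subsection{Review of the intrinsic endomorphisms}\label{sec:review}

Our conventions are $\Phi(X,Y)=g(X,\f Y)$ and $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. We use the following facts from \cite[Sections 2--4]{ADDK}.
\begin{enumerate}
\item[(a)] $M$ is $\calH$-parallel if and only if $d\Phi(X,Y,Z)=g(N_\f(X,Y),Z)=0$ for all $X,Y,Z\in\calH$, where $N_\f=[\f,\f]+d\eta\otimes\xi$. In this case, with $P=-2h+\f S\f+S$,
\[d\eta(X,Y)=g(SX,\f Y)-g(SY,\f X),\qquad d\Phi(\xi,X,Y)=g(PX,Y)+g(X,SY)-g(SX,Y).\]
\item[(b)] The space $\calD_2\oplus\calD_3$ has dimension $5n^2+n$, and $(S,h)$ is an injective linear function on it. Let $S_i$ be the contribution of $\calC_i$ to $S$. Then $S_{11}=0$ and $S_{12}=\eta\otimes S\xi$. The part of $S|_\calH$ commuting with $\f$ has symmetric part $S_6+S_7$ and skew part $S_5+S_8$. The part anticommuting with $\f$ has symmetric part $S_9$ and skew part $S_{10}$. Moreover $h\xi=0$ and $2\eta\circ h=g(S\xi,\cdot)$. The horizontal part of $h$ is $S_9+h_a$, where $h_a$ is skew, anticommutes with $\f$, and depends only on the component in $\calC_{10}\oplus\calC_{11}$.
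\item[(c)] On an $\calH$-parallel manifold, $\xi$ is Killing if and only if the class is $\calC_6\oplus\calC_7\oplus\calC_{10}\oplus\calC_{11}$. The quasi-Sasakian manifolds form the class $\calC_6\oplus\calC_7$.
\item[(d)] For $\kappa\in\R$, let $\calC(\kappa)\subset\calC_{10}\oplus\calC_{11}$ be the irreducible subspace defined by $h=\kappa S$. It is denoted by $\calC_{1,2-2\kappa}$ in \cite{ADDK}. Then $\calC(0)$ is the anti-quasi-Sasakian class, $\calC(1)=\calC_{10}$ and $\calC(2)=\calC_{\min}$.
\item[(e)] A characteristic connection is a metric connection with skew torsion preserving the structure. An $\calH$-parallel manifold has one if and only if its class is $\calC_6\oplus\calC_7\oplus\calC_{\min}$. The torsion is then $T=\eta\wedge d\eta$.
\end{enumerate}

\subsection{A description by differential forms}

An almost contact metric structure is determined by the triple $(\eta,\Phi,Q)$. Indeed, $\xi$ is the vector in $\ker\Phi$ with $\eta(\xi)=1$, the bundle $Q$ determines $\f$, and $g=\Phi(\f\cdot,\cdot)+\eta\otimes\eta$. Conversely, take real forms $\eta,\Phi$ and a $\Phi$-isotropic subbundle $Q\subset\ker\eta\otimes\C$ of rank $n$. If they define an almost contact metric structure at one point, then they do so nearby.

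For any almost contact metric structure and $X,Y,Z\in Q$, we set
\begin{gather*}
\tau=d\Phi|_\calH,\qquad \nu(X,Y,Z)=\Phi([X,Y],Z),\\
F=d\eta|_\calH,\qquad \Psi=\xi\lrcorner\, d\Phi,\qquad \beta=\xi\lrcorner\, d\eta,\qquad b(X,Y)=\Phi([\xi,X],Y).
\end{gather*}
Since $\Phi$ vanishes on $Q\oplus\C\xi$, both $\nu$ and $b$ are tensors, and the formula for $d\Phi$ gives
\begin{equation}\label{eq:rel}
\cyc\,\nu=-\tau|_Q,\qquad \Psi(X,Y)=b(Y,X)-b(X,Y)\quad(X,Y\in Q).
\end{equation}

\begin{lemma}\label{lem:dict}
The structure is $\calH$-parallel if and only if $\tau=0$ and $\nu=0$. In this case
\begin{equation}\label{eq:dict}
\begin{aligned}
F&=-2g(\f(S_6+S_7+S_{10})\,\cdot,\cdot),&\qquad \beta&=g(S\xi,\f\,\cdot),\\
\Psi&=-2g((S_5+S_8+h_a)\,\cdot,\cdot),& b&=g((S_9+h_a)\,\cdot,\cdot)|_Q .
\end{aligned}
\end{equation}
These formulas identify $\calD_2\oplus\calD_3$ with the space of all quadruples $(F,\Psi,\beta,b)$ satisfying the second relation in \eqref{eq:rel}.
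\end{lemma}
\begin{proof}
The horizontal part of $N_\f(X,Y)$ vanishes for $X\in Q$ and $Y\in\bar Q$. For $X,Y\in Q$ it is $-4$ times the $\bar Q$-component of $[X,Y]$. So the first claim follows from (a). For $X,Y\in Q$ we have $2hX=-(i+\f)[\xi,X]$, whence $g(hX,Y)=b(X,Y)$. Now \eqref{eq:dict} follows by inserting (b) into (a). It shows that the quadruple determines every $S_i$ and $h_a$. Finally, the quadruples form a space of dimension $2n(2n-1)+2n+n(n+1)=5n^2+n$.
\end{proof}

We now introduce two quadratic expressions, $q_1\in\Lambda^4\calH^*$ and $q_2\in\Lambda^3Q^*\otimes Q^*$:
\[q_1=F\wedge\Psi,\qquad q_2(X,Y,Z,Z')=\cyc_{X,Y,Z}\,F(X,Y)\,b(Z,Z').\]

\begin{lemma}\label{lem:Bianchi}
On any almost contact metric manifold, extend $\tau$ by $\xi\lrcorner\,\tau=0$. Then, for sections $X,Y,Z,Z'$ of $Q$,
\[d\tau|_\calH=-q_1,\qquad \cyc_{X,Y,Z}\,X\big(\nu(Y,Z,Z')\big)=-q_2(X,Y,Z,Z')+\ell(\nu),\]
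where $\ell(\nu)$ is linear in $\nu$ and involves no derivatives of $\nu$.
\end{lemma}
\begin{proof}
For the first identity, differentiate $d\Phi=\tau+\eta\wedge\Psi$. For the second, write $[Y,Z]=A+C-F(Y,Z)\xi$ with $A\in Q$ and $C\in\bar Q$. The equation $\Phi(C,\cdot)|_Q=\nu(Y,Z,\cdot)$ shows that $C$ is linear in $\nu$. We have
\begin{align*}
\Phi([[Y,Z],X],Z')={}&-X\big(\nu(Y,Z,Z')\big)-F(Y,Z)b(X,Z')\\
&+\nu(A,X,Z')+(\Lie_X\Phi)(C,Z')+\Phi(C,[X,Z']).
\end{align*}
The cyclic sum of the left-hand side vanishes by the Jacobi identity.
\end{proof}

\section{The range of the intrinsic endomorphisms}

\subsection{The quadratic cone}

\begin{definition}
Let $\calK\subset\calD_2\oplus\calD_3$ be the cone defined by $q_1=q_2=0$. An element of $\calK$ is \emph{exceptional} if $F|_Q\ne0$, $\Psi\neq0$, $\rk F=4$, and $\ker F$ is not $\f$-invariant. An element of $\calD_2\oplus\calD_3$ \emph{occurs} if it is the value of $\nabla^g\Phi$ at a point of some $\calH$-parallel manifold.
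\end{definition}

\begin{theorem}\label{thm:range}
In every dimension $2n+1$, the cone $\calK$ is the closure of the set of elements that occur. More precisely:
\begin{enumerate}
\item every element that occurs lies in $\calK$;
\item every non-exceptional element of $\calK$ occurs, so all of $\calK$ occurs if $n\le2$;
\item every exceptional element lies on an affine line in $\calK$, with direction in $\calC_9$, all but finitely many points of which occur.
\end{enumerate}
\end{theorem}

Part 1 is immediate from Lemmas \ref{lem:dict} and \ref{lem:Bianchi}. Parts 2 and 3 will follow from Propositions \ref{prop:CR}--\ref{prop:exc}. We first examine the equations, using the following form of the Lefschetz lemma:
\begin{equation}\label{eq:Lef}
\text{the wedge product with a $2$-form of rank at least $2k+2$ is injective on $k$-forms.}
\end{equation}

\begin{lemma}\label{lem:alg}
Every element of $\calK$ has the following properties.
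\begin{enumerate}
\item If $\rk F\ge6$, then $\Psi=0$.
\item If $\rk F|_Q\ge4$, then $b=0$ and $\Psi=0$.
\item If $F|_Q$ has rank $2$ and kernel $K$, the equation $q_2=0$ is equivalent to $b(K,\cdot)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from \eqref{eq:Lef}. The equation $q_2=0$ says that $F|_Q\wedge b(\cdot,Y)=0$ for all $Y\in Q$. This gives part 3, and it gives $b=0$ in part 2. In the latter case $\Psi|_Q=0$. Contracting $q_1=0$ with $\bar Y\in\bar Q$ then yields $F|_Q\wedge\Psi(\bar Y,\cdot)|_Q=0$, so $\Psi=0$.
\end{proof}

\begin{corollary}
Let $M$ be $\calH$-parallel.
\begin{enumerate}
\item Where $\rk F\ge6$, the form $\Phi$ is closed and the class is $\calC_6\oplus\calC_7\oplus\calC_9\oplus\calC(0)\oplus\calC_{12}$.
\item Where $\rk S_{10}>4$, the pair $(\f,g)$ locally projects along $\xi$ to a K\"ahler structure.
\item If $M$ is of class $\calC_9\oplus\calC_{10}$ and $\eta$ is a contact form, then $\dim M=5$.
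\end{enumerate}
\end{corollary}
\begin{proof}
Parts 1 and 2 follow from Lemma \ref{lem:alg} and \eqref{eq:dict}, since $\rk S_{10}=2\rk F|_Q$. In part 3 we have $h_a=S_{10}$, so $F$, $\Psi$ and $S_{10}$ all have rank $2n$. Hence $n\le2$ by part 1, and $n\neq1$ because $\calC_{10}=0$ in dimension $3$.
\end{proof}

\subsection{Construction of structures with prescribed $(S,h)$}

Fix a Hermitian vector space $H_0$ of real dimension $2n$, with fundamental form $\Phi_0$ and $(-i)$-eigenspace $Q_0$. Fix also $(F,\Psi,\beta,b)\in\calK$. We construct triples $(\eta,\Phi,Q)$ near the origin of $\R\times H_0\ni(t,x)$ whose value at the origin is $(dt,\Phi_0,Q_0)$.

We may ignore $\beta$. Indeed, replacing $\eta$ by $f\eta$ with $f(0)=1$ preserves $\tau$, $\nu$ and the values of $F,\Psi,b$ at $0$, while it adds $-df|_{H_0}$ to $\beta$. We set $\eta_0=dt+\frac12F(x,\cdot)$, so that $d\eta_0=F$.

\begin{proposition}\label{prop:CR}
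Every element of $\calK$ with $F|_{Q_0}=0$ occurs.
\end{proposition}
\begin{proof}
Let $A_j$ be a basis of $Q_0$, and let $w^j$ be the dual linear functions vanishing on $\bar Q_0$. Put
\[\eta=\eta_0,\qquad l_j=\tfrac12F(x,A_j),\qquad X_j=A_j-l_j\partial_t,\qquad z=t+\sum w^jl_j .\]
The $l_j$ depend only on $\bar w$. Polynomials in $(t,x)$ are polynomials in $(w,\bar w,z)$, and in these variables $X_j=\partial/\partial w^j$. Hence $Q=\langle X_j\rangle$ is involutive.

The form $\eta\wedge\Psi$ is closed because $q_1=0$. Let $\chi$ be a real polynomial primitive vanishing at $0$. Then $d\chi|_Q=0$. The Poincar\'e lemma in the variables $w$ gives a form $\lambda=\sum\lambda_jdw^j$, vanishing to second order at $0$, with $(\chi+d\lambda)|_Q=0$. For a quadratic form $p(w)$, set
\[\Phi=\Phi_0+\chi+2\re\,(d\lambda+dp\wedge dz).\]
The forms $d\bar w^j$ and $dz$ vanish on $Q$, so $\Phi|_Q=0$. Also $d\Phi=\eta\wedge\Psi$. The structure is therefore $\calH$-parallel, with the prescribed $F$ and $\Psi$ at $0$.

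Since $\xi-\partial_t$ vanishes at $0$ and $[\partial_t,X_j]=0$, the value of $\Phi([\xi,X_j],X_k)$ at $0$ is $X_j(\Phi(\partial_t,X_k))$. The contribution of $p$ to it is $-\partial_j\partial_kp$. So we can prescribe the symmetric part of $b$, and the skew part is fixed by \eqref{eq:rel}.
\end{proof}

\begin{proposition}\label{prop:closed}
Every element of $\calK$ with $\Psi=0$ occurs.
\end{proposition}
\begin{proof}
Keep $A_j$ and $w^j$ as above, and choose $B_j\in\bar Q_0$ with $\Phi_0(B_j,A_k)=\delta_{jk}$. The matrix $b_{jk}=b(A_j,A_k)$ is symmetric. We first find a form $a=\sum a_j(w)dw^j$ with linear coefficients, and a symmetric matrix $m_{jk}(w)$ of quadratic forms, such that
\begin{equation}\label{eq:m}
da|_{Q_0}=F|_{Q_0},\qquad \partial_im_{jk}-\partial_jm_{ik}=a_ib_{jk}-a_jb_{ik}.
\end{equation}
If $b=0$, take any such primitive $a$ and $m=0$. If $F|_{Q_0}=0$, take $a=0$ and $m=0$. Otherwise Lemma \ref{lem:alg} gives a basis in which $F|_{Q_0}=dw^1\wedge dw^2$ and $b_{jk}=0$ unless $j,k\le2$. Then take $a=w^1dw^2$ and $m_{2k}=m_{k2}=-\frac12b_{1k}(w^1)^2$ for $k=1,2$, with all other entries zero.

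Let $f$ be $i$ times a real Hermitian quadratic form on $H_0$. The fields $\tilde A_j=A_j-(A_jf)\partial_t$ and $\tilde B_j=B_j-(B_jf)\partial_t$ commute with each other and with $\partial_t$, and they annihilate $t+f$. Define
\[\mu_{jk}=(t+f)b_{jk}+m_{jk},\qquad X_j=\tilde A_j+\sum_k\mu_{jk}\tilde B_k-a_j\partial_t .\]
Take $Q=\langle X_j\rangle$ and $\Phi=\Phi_0$. Let $\eta$ be the real form annihilating $Q$ with $\eta(\partial_t)=1$. The bundle $Q$ is isotropic because $\mu$ is symmetric. We have $X_i\mu_{jk}=\partial_im_{jk}-a_ib_{jk}$, so \eqref{eq:m} gives $[X_i,X_j]\in\C\partial_t$. Thus the structure is $\calH$-parallel with $d\Phi=0$, and $\Phi([\partial_t,X_j],X_k)=b_{jk}$.

To first order at $0$, we have $\eta=dt+2\re\big(a+\sum(A_jf)dw^j\big)$. So $d\eta$ agrees with $F$ on $Q_0$. Its $(1,1)$-part is $2\re\sum d(A_jf)\wedge dw^j$, which is an arbitrary real $(1,1)$-form as $f$ varies.
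\end{proof}

In the remaining cases we use the Cauchy-Kovalevskaya theorem in the following form.

\smallskip
\noindent(CK) \emph{Consider a real analytic first order system for a map $u$, a $1$-jet $j$ at $0$ that solves it, and a coordinate $s$ vanishing at $0$. Suppose that the derivative of the system with respect to $\partial_su$ is surjective at $j$. Then any analytic initial data on $\{s=0\}$ compatible with $j$ extend to a local analytic solution with $1$-jet $j$.}
\smallskip

To see this, prescribe the superfluous components of $u$, and solve for the $s$-derivatives of the others by the implicit function theorem.

From now on $F|_{Q_0}\neq0$ and $\Psi\neq0$. By Lemma \ref{lem:alg}, $\rk F\le4$ and $\rk F|_{Q_0}=2$. Moreover $b(K,\cdot)=0$, where $K=\ker (F|_{Q_0})$. Write $W=\ker F$ and $U=H_0/W$. If the element is not exceptional, the image of $Q_0$ in $U\otimes\C$ has dimension $2$, and so $K\subset W\otimes\C$. The next proposition therefore completes part 2 of Theorem \ref{thm:range}.

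\begin{proposition}\label{prop:K}
If $K\subset W\otimes\C$, the element occurs.
\end{proposition}
\begin{proof}
Split $H_0=U\oplus W$, with linear coordinates $y^k$ on $W$. Decomposing $F\wedge\Psi=0$ by the degree in $dy$ gives $\Psi=\Psi_0+\sum\gamma_k\wedge dy^k$, where $\Psi_0,\gamma_k$ are forms on $U$ and $F\wedge\Psi_0=F\wedge\gamma_k=0$. Thus $\eta_0\wedge\Psi_0$ and $\eta_0\wedge\gamma_k$ have polynomial primitives $\chi_0$ and $\chi_k$ on $\R\times U$ that vanish at $0$. The forms
\[\eta=\eta_0,\qquad\Phi=\Phi_0+\chi_0+\sum\chi_k\wedge dy^k\]
are invariant under translations by $W$, and $d\Phi=\eta\wedge\Psi$.

Regard $K$ as a space of constant vector fields. It is horizontal and isotropic, of dimension $n-2$. Choose $W$-invariant analytic horizontal complex fields $A_1,A_2,B_1,B_2$, $\Phi$-orthogonal to $K$, such that
\[\Phi(A_1,A_2)=\Phi(B_1,B_2)=0,\qquad \Phi(B_j,A_k)=\delta_{jk},\qquad Q_0=K\oplus\langle A_1(0),A_2(0)\rangle.\]
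For a symmetric $2\times2$ matrix $\mu$ of complex functions on $\R\times U$ with $\mu(0)=0$, put $X_j=A_j+\sum\mu_{jk}B_k$. Then $Q=K\oplus\langle X_1,X_2\rangle$ is isotropic.

For $Z\in K$ we have $\nu(Z,\cdot,\cdot)=0$ by invariance, and then $\nu(X_1,X_2,Z)=0$ by \eqref{eq:rel}. So $\nu=0$ reduces to $\nu(X_1,X_2,X_k)=0$, that is, to
\[X_1\mu_{2k}-X_2\mu_{1k}=G_k(t,x,\mu)\qquad(k=1,2),\]
with $G_k$ analytic. Choose a real linear function $s$ on $U$ with $X_1s\neq0$ at $0$. Then (CK) applies, and $\partial_t\mu(0)$ can be chosen freely.

In the resulting structure $[\xi,K]=0$, and at the origin $\Phi([\xi,X_j],X_k)=\Phi([\xi,A_j],A_k)+\partial_t\mu_{jk}$. By \eqref{eq:rel}, a suitable choice of $\partial_t\mu(0)$ gives the prescribed $b$.
\end{proof}

\begin{proposition}\label{prop:exc}
For an exceptional element there is a symmetric form $b_0\neq0$ on $Q_0$, with $b_0(K,\cdot)=0$, such that $(F,\Psi,\beta,b+\varepsilon b_0)$ occurs for all but finitely many $\varepsilon\in\R$.
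\end{proposition}
\begin{proof}
Since $\rk F=4$, equation $q_1=0$ and \eqref{eq:Lef} give $\Psi\in\Lambda^2U^*$. The image of $Q_0$ in $U\otimes\C$ has dimension greater than $2$, because $W$ is not $\f$-invariant. Its dimension is less than $4$, because $\rk F|_{Q_0}=2$. Hence $W\cap\f W$ has dimension $2n-6$. The tensors $F,\Psi,b$ vanish whenever one argument lies in the complexification of this subspace. Splitting it off as a flat K\"ahler factor, we may assume $n=3$. We then also view $Q_0$ as a hyperplane of $U\otimes\C$.

\emph{Step 1: the unknowns.} Consider the triples $(\alpha,\chi,\Lambda)$ near $(0,0,Q_0)$, where $\alpha\in U^*$, $\chi\in\Lambda^2U^*$, and $\Lambda\subset H_0\otimes\C$ is Lagrangian for $\Phi_0+\chi$. They form a real analytic manifold of dimension $4+6+12=22$. Its tangent vectors at $(0,0,Q_0)$ are the triples $(a,\chi',b')$ with $\chi'(X,Y)=b'(Y,X)-b'(X,Y)$ on $Q_0$. Here $b'(X,Y)=\Phi_0(\dot X,Y)$ describes the variation of $\Lambda$.

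A map $u$ from $\R\times U$ to this manifold defines a structure with $\eta=dt+\alpha$, $\Phi=\Phi_0+\chi$ and $\xi=\partial_t$, where $Q$ is the horizontal lift of $\Lambda$. Let $j$ be the $1$-jet at $0$ given by
\[u(0)=(0,0,Q_0),\qquad du(\partial_t)=(0,\Psi,b),\qquad du(x)=(\tfrac12F(x,\cdot),0,0)\quad(x\in U).\]
It has the prescribed values of $F,\Psi,b$. It satisfies $E:=(\tau,\nu)=0$ and $q:=(q_1,q_2)=0$. For every $u$ we have $\tau\in\Lambda^3U^*$ and $q_1\in\Lambda^4U^*$. In view of \eqref{eq:rel}, $E$ has $4+18-2=20$ real components, while $q$ has $1+6=7$.

Choose a generic $\zeta\in U^*$. Then $\zeta(K)\ne0$, and the plane $Q_\zeta=Q_0\cap\ker\zeta$ differs from its conjugate in $U\otimes\C$. Put $s=t+\zeta(x)$ and $\Sigma=\{s=0\}$. Let $E_2$ consist of the restriction of $\tau$ to $\calH\cap\ker ds$, together with $\nu(X,Y,\cdot)$ for $X,Y\in Q\cap\ker ds$. These are $7$ independent components of $E$. Complete them by $13$ further components $E_1$.

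\emph{Step 2: the symbol of $(E_1,q)$.} The derivative of $E$ with respect to $\partial_su$ at $j$ is
\begin{equation}\label{eq:symbol}
(a,\chi',b')\longmapsto(\zeta\wedge\chi',\ \zeta\wedge b'),
\end{equation}
where the last wedge product acts on the first argument of $b'$. The kernel consists of the triples
\[(a,\ \zeta\wedge p,\ \zeta\otimes c),\qquad a,p\in U^*,\quad c\in Q_0^*,\quad (c+p)|_{Q_\zeta}=0 .\]
It has dimension $4+3+2=9$, so \eqref{eq:symbol} has rank $13$. The $E_2$-components of \eqref{eq:symbol} vanish. Hence the symbol of $E_1$ is surjective, with the same kernel. It remains to study the symbol of $q$ on this kernel.

Along such a triple, $F$, $\Psi$ and $b$ vary by $\zeta\wedge a$, $\zeta\wedge p$ and $\zeta\otimes c$. Fix a volume form $\mathrm{vol}$ on $\ker\zeta\subset U$, and write
\[F|_{\ker\zeta}=v\lrcorner\,\mathrm{vol},\qquad \Psi|_{\ker\zeta}=w\lrcorner\,\mathrm{vol}.\]
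Note that $v\neq0$. Take a basis $X_1,X_2$ of $Q_\zeta$ with $F(X_1,X_2)=1$, and put $T_bY=b(X_2,Y)X_1-b(X_1,Y)X_2$. Up to fixed non-zero factors, the variations of $q_1$ and $q_2$ are
\[\dot q_1=a(w)+p(v),\qquad \dot q_2(Y)=a(T_bY)+c(Y)\quad(Y\in Q_0).\]
Suppose that $(r,Y)\in\R\times Q_0$ satisfies $r\dot q_1+\re\dot q_2(Y)=0$ on the whole kernel. Varying $c$, $p$ and $a$ in turn, we get
\[Y\in Q_\zeta,\qquad \re Y=rv,\qquad rw+\re T_bY=0,\]
with real parts taken in $U\otimes\C$. So the symbol of $(E_1,q)$ is surjective provided that the map
\[L_b(r,Y)=rw+\re T_bY\quad\text{is injective on}\quad \mathcal Y=\{(r,Y)\in\R\times Q_\zeta:\ \re Y=rv\}.\]

The map $\re:Q_\zeta\to\ker\zeta$ is onto, so its kernel is a real line $\R Y_1$. Choose $Y_0\in Q_\zeta\setminus\C Y_1$ with $\re Y_0\notin\R v$. The complex linear map of $Q_\zeta$ exchanging $Y_0$ and $Y_1$ is traceless. It is therefore $T_{b_0}|_{Q_\zeta}$ for a symmetric form $b_0$ with $b_0(K,\cdot)=0$. On $Q_\zeta$, the equation $\re T_{b_0}Y=0$ forces $Y\in\R Y_0$. Hence $\re T_{b_0}$ is injective on $\mathcal Y$.

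It follows that $L_{b+\varepsilon b_0}=L_b+\varepsilon\re T_{b_0}$ is injective for all but finitely many $\varepsilon$. Replace $b$ by such a form $b+\varepsilon b_0$. By Lemma \ref{lem:alg}, the element stays in $\calK$.

\emph{Step 3: solving the equations.} Along $\Sigma$, the equation $E_2=0$ involves only $u|_\Sigma$ and its tangential derivatives. Take $\zeta'\in U^*$ with $\zeta'|_{Q_\zeta}\neq0$. The symbol of this equation in the direction $\zeta'$ is
\[(a,\chi',b')\longmapsto\big((\zeta'\wedge\chi')|_{\ker\zeta},\ (\zeta'\wedge b')|_{Q_\zeta\times Q_\zeta\times Q_0}\big).\]
It is surjective, because $\chi'$ and the symmetric part of $b'$ are free. By (CK), there are analytic data on $\Sigma$, compatible with $j$, that satisfy $E_2=0$. By Step 2 and (CK), they extend to a solution $u$ of $E_1=0$, $q=0$ with $1$-jet $j$.

For this $u$, Lemma \ref{lem:Bianchi} is a homogeneous linear analytic system of $7$ first order equations for $E_2$. At the origin, the coefficient of $\partial_sE_2$ is the map $E_2\mapsto(\zeta\wedge\tau,\zeta\wedge\nu)$, which is invertible. Since $E_2|_\Sigma=0$, uniqueness in the Cauchy-Kovalevskaya theorem gives $E_2=0$. Thus $\tau=0$ and $\nu=0$ near the origin.
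\end{proof}

This completes the proof of Theorem \ref{thm:range}.

\begin{example}\label{ex:nonsplit}
Let $n\ge3$. Take $\Psi=0$, a form $F|_{Q_0}$ of rank $2$, and a symmetric $b\neq0$ with $b(K,\cdot)=0$. Let the $(1,1)$-part of $F$ be a large multiple of $\Phi_0$. Proposition \ref{prop:closed} gives an explicit $\calH$-parallel manifold on which $\eta$ is a contact form, $\f h\neq0$ and $S_{10}\neq0$. It is neither $CR$-integrable nor transversely K\"ahler, and it has no local K\"ahler factor. So the splitting in the next section fails without the Killing assumption, in every dimension at least $7$.
\end{example}

\section{Structures with Killing vector field $\xi$}

\subsection{Circle bundles over K\"ahler surfaces}

Let $\xi$ be Killing, and put $\psi=\nabla^g\xi$. Then $d\eta=2g(\psi\cdot,\cdot)$, $\psi\xi=0$ and $S=\f\psi$. Locally, $M$ is the total space of a Riemannian submersion onto the space of orbits of $\xi$. The Levi-Civita connections of these quotients pull back to a connection $D$ on $\calH$, with $D_\xi=\Lie_\xi$.

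We call a tensor $A$ on $\calH$ \emph{horizontally parallel} if $D_XA=0$ for all $X\in\calH$, and we write $A'=D_\xi A$. Thus $M$ is $\calH$-parallel exactly when $\f$ is horizontally parallel. Note that $\f'=2h$ and $\psi'=0$.

There are two elementary families of such manifolds.
\begin{itemize}
\item If $h=0$, then $M$ is transversely K\"ahler \cite{DD}. Locally $M=\R\times N$ with $N$ K\"ahler, and $\eta=dt+\alpha$ for an arbitrary $1$-form $\alpha$ on $N$.
\item If $d\eta=0$, then $M$ is locally a Riemannian product $\R\times N$, and $\f$ is an arbitrary curve of parallel orthogonal complex structures on $N$. This is the class $\calC_{11}$.
\end{itemize}

To obtain a third family, let $(B,g_B,J)$ be a K\"ahler manifold of real dimension $4$, with Ricci form $\rho=g_B(J\Ric\cdot,\cdot)$. Consider the circle bundle of orthogonal complex structures $I$ anticommuting with $J$. It can be identified with the unit circle bundle of the canonical bundle. Its Levi-Civita connection form $\theta$ is defined by
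\[DI=\theta\otimes JI,\]
where $I$ now denotes the tautological section. The component of the curvature of $B$ along $J$ is $-\frac12\rho\otimes J$, and the remaining component commutes with $I$. Hence $d\theta=-\rho$.

\begin{definition}
For constants $a\in(0,\pi)$ and $c>0$, let $M^5(B,a,c)$ be this circle bundle with the structure
\[\eta=\theta/c,\qquad g=g_B+\eta\otimes\eta,\qquad \f|_\calH=\cos a\,J+\sin a\,I .\]
\end{definition}

This structure is $\calH$-parallel and $\xi$ is Killing. The same holds for its product with any K\"ahler manifold. We have
\begin{equation}\label{eq:model}
h=\frac{c\sin a}{2}\,JI,\qquad \psi=-\frac1{2c}J\Ric,\qquad
S=\frac{\Scal}{8c}\big(\cos a\,\mathrm{Id}+\sin a\,JI\big)-\frac1{2c}\,\f J\Ric_0 ,
\end{equation}
where $\Ric_0$ is the traceless Ricci endomorphism of $B$. The skew endomorphism $J\Ric_0$ is anti-self-dual, so it commutes with $J$ and $I$. Hence $\f J\Ric_0$ is symmetric, traceless, and commutes with $\f$. On the other hand, $JI$ is skew and anticommutes with $\f$. Therefore
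\begin{equation}\label{eq:S10}
S_{10}=\frac{\Scal}{4c^2}\,h .
\end{equation}

\subsection{The local classification}

\begin{theorem}\label{thm:Killing}
Let $M^{2n+1}$ be $\calH$-parallel with $\xi$ Killing.
\begin{enumerate}
\item On each connected component $\Omega$ of $\{d\eta\ne0\}$, the norm of $h$ is constant. If it is not zero, there are constants $a,c$ such that $\Omega$ is locally isomorphic to products $M^5(B,a,c)\times N^{2n-4}$, with $N$ K\"ahler.
\item Let $M$ be connected and $\xi$ complete. Then $h\equiv0$, or $d\eta\equiv0$, or all of $M$ is locally isomorphic to such products, with fixed $a,c$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with two observations. First, if a function $f$ is horizontally parallel, then $df=f'\eta$, and so $f'\eta\wedge d\eta=0$. Thus $f$ is constant on $\Omega$.

Second, the local flow of $\xi$ preserves $D$ and $\calH$. So if $A$ is horizontally parallel, then so is $A'$. If moreover $A$ is a skew endomorphism, the form $\omega_A=g(\cdot,A\cdot)$ satisfies $d\omega_A=\eta\wedge\omega_{A'}$. Differentiating, and using the same formula for $A'$, we obtain $d\eta\wedge\omega_{A'}=0$. In particular $|h|$ is constant on $\Omega$, and
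\begin{equation}\label{eq:wedge}
d\eta\wedge\omega_h=0,\qquad d\eta\wedge\omega_{h'}=0 .
\end{equation}
Assume from now on that $h\neq0$ on $\Omega$.

\emph{Step 1: the splitting.} The endomorphism $h$ is skew and anticommutes with $\f$. So each eigenspace of $h^2$ with non-zero eigenvalue has dimension divisible by $4$. By \eqref{eq:wedge} and \eqref{eq:Lef}, $E=\operatorname{Im}h$ has rank exactly $4$. Put $E^\perp=\ker h\cap\calH$. For $Z\in E^\perp$, contracting \eqref{eq:wedge} with $Z$ gives first $Z\lrcorner\, d\eta=0$, and then
\[d\eta\wedge g(h'Z,\cdot)=0 .\]
For a section $Z$ of $E^\perp$ we have $h'Z=-hZ'\in E$. Differentiating $h\f+\f h=0$ gives $h'\f Z=-\f h'Z$.

Suppose that $h'Z\ne0$ on some open set. There $d\eta$ is divisible by the $1$-forms dual to $h'Z$ and $\f h'Z$. So the image of $\psi$ is a $\f$-invariant plane in $E$, and $[\psi,\f]=0$. Differentiating along $\xi$ gives $[\psi,h]=0$, so $h$ preserves this plane. But two skew endomorphisms of a plane commute, whereas $h$ and $\f$ anticommute and are invertible on $E$. This is a contradiction.

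Hence $hZ'=0$. Since $h$ is horizontally parallel, the splitting $\calH=E\oplus E^\perp$ is $D$-parallel.

\emph{Step 2: the K\"ahler structure on $E$.} Let $e_1=\f|_E$, let $e_2$ be the positive constant multiple of $h|_E$ with $e_2^2=-\mathrm{Id}$, and let $e_3=e_1e_2$. These form a horizontally parallel frame of the bundle of self-dual skew endomorphisms of $E$, which is $D$-parallel. So there is a unique section $A=\sum A_ie_i$ with $e_i'=\frac12[A,e_i]$ for all $i$.

The functions $A_i$ are horizontally parallel, hence constant. Thus $A'=\frac12[A,A]=0$. Also $A\ne0$, because $e_1'\neq0$. Write $A=cJ$ with $c>0$ and $J^2=-\mathrm{Id}$ on $E$. Since $[J,e_1]\neq0$, we have $e_1=\cos a\,J+\sin a\,I$, where $a\in(0,\pi)$ is constant and $I$ is a complex structure anticommuting with $J$.

Extend $I$ and $J$ by zero on $E^\perp$, and let $\Pi$ be the orthogonal projection onto $E$. Then $I,J,\Pi$ are polynomials in $\f$ and $h$ with constant coefficients. They satisfy
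\begin{equation}\label{eq:system}
\begin{gathered}
I^*=-I,\quad J^*=-J,\quad IJ=-JI,\quad I^2=J^2=-\Pi,\quad \Pi^2=\Pi,\quad \operatorname{tr}\Pi=4,\\
\f\Pi=\cos a\,J+\sin a\,I,\qquad J'=0,\qquad I'=cJI,\qquad \f'=\sin a\,I'.
\end{gathered}
\end{equation}

\emph{Step 3: the isomorphism.} On any open set where \eqref{eq:system} holds, the tensors $J$, $\Pi$ and $\f-\f\Pi$ are $D$-parallel. By de Rham's theorem, a small local quotient is a product $B\times N$ of K\"ahler manifolds. Their complex structures are induced by $J$ and $\f-\f\Pi$ respectively.

Send a point $p$ to the pair formed by the complex structure $I_p$ and the projection of $p$ to $N$. Since $DI=c\eta\otimes JI$, this map to $M^5(B,a,c)\times N$ pulls $\theta$ back to $c\eta$. It also covers the identity of $B\times N$. Hence it is a local diffeomorphism preserving $\eta$, $g$ and $\f$. This proves part 1.

\emph{Step 4: the complete case.} We claim that a horizontally parallel tensor vanishing along one whole orbit of $\xi$ vanishes everywhere. The union of the orbits along which it vanishes is closed. It is also open. Indeed, every orbit passing near a point $p$ is joined to $p$ by a horizontal curve, and the translates of this curve under the flow join the two orbits at all of their points. This proves the claim.

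If $d\eta\not\equiv0$, choose a component $\Omega$. It is a union of orbits. If $h=0$ on $\Omega$, then $h\equiv0$ by the claim. Otherwise, define $I,J,\Pi$ on all of $M$ by the polynomials of Step 2. Each equation in \eqref{eq:system} states that a horizontally parallel tensor vanishes. So \eqref{eq:system} holds on $M$, and Step 3 applies.
\end{proof}

In the following classes no completeness assumption is needed.

\begin{corollary}\label{cor:kappa}
Let $\kappa\neq0$. A connected almost contact metric manifold is of class $\calC_6\oplus\calC_7\oplus\calC(\kappa)$ if and only if it is quasi-Sasakian, or it is locally isomorphic to products $M^5(B,a,c)\times N$ with $N$ K\"ahler and $\Scal_B=4c^2/\kappa$. In the second case, it is of class $\calC(\kappa)$ if and only if $a=\pi/2$ and $B$ is Einstein.
\end{corollary}
\begin{proof}
The class is defined by the conditions that $M$ is $\calH$-parallel, $\xi$ is Killing and $h=\kappa S_{10}$. If $h\equiv0$, then $S_{10}=0$ and $M$ is quasi-Sasakian.

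Wherever $h\neq0$ we have $S_{10}\neq0$, and so $d\eta\neq0$. By Theorem \ref{thm:Killing}, every non-zero level set of $|h|$ is therefore open and closed. Hence, if $h\not\equiv0$, part 1 of that theorem applies with $\Omega=M$. By \eqref{eq:S10}, the condition $h=\kappa S_{10}$ on a model is equivalent to $\Scal=4c^2/\kappa$. Finally, by \eqref{eq:model}, $S=S_{10}$ holds exactly when $\cos a=0$ and $\Ric_0=0$.
\end{proof}

\subsection{The case of a characteristic connection}

\begin{theorem}\label{thm:char}
A connected $\calH$-parallel manifold $M^{2n+1}$ admits a characteristic connection $\nabla$ if and only if it is quasi-Sasakian, or it is locally isomorphic to products
\[M^5(B,a,c)\times N^{2n-4},\qquad \Scal_B=2c^2,\]
with $N$ K\"ahler. In the second case the following hold.
\begin{enumerate}
\item $\nabla T=0$ if and only if $B$ is K\"ahler-Einstein or locally a product of two Riemann surfaces of constant curvature.
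\item $M$ is of class $\calC_{\min}$ if and only if $a=\pi/2$ and $B$ is K\"ahler-Einstein. In particular, the torsion is always parallel in this class.
\item If $M$ is complete and simply connected, it is globally a product $M^5\times N$. If moreover it is of class $\calC_{\min}$, then $M^5$ is compact and carries a Sasaki-Einstein structure.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion and the characterization in part 2 follow from fact (e) of Section \ref{sec:review} and Corollary \ref{cor:kappa} with $\kappa=2$.

Since $T=\eta\wedge d\eta$, on $\calH$ we have $\nabla=D+2\eta\otimes\psi$. Thus $\nabla\psi=D\psi$, and $\nabla T=0$ is equivalent to $D\psi=0$. By \eqref{eq:model}, this says that the Ricci tensor of $B$ is parallel. Its eigenspaces are $J$-invariant, so de Rham's theorem gives part 1.

For part 3, the bundle $E^\perp$ is $D$-parallel and lies in $\ker\psi$. So it is $\nabla^g$-parallel, and the global de Rham theorem applies. If $B$ is Einstein, put
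\[\tilde\eta=\frac c3\,\eta,\qquad \tilde g=\frac{\Scal}{24}\,g|_E+\tilde\eta\otimes\tilde\eta\]
on $M^5$. Then $d\tilde\eta=2\tilde g(\cdot,J\cdot)$, and the transverse K\"ahler metric has Einstein constant $6$. So $\tilde g$ is a complete Sasaki-Einstein metric, and $M^5$ is compact by Myers' theorem.
\end{proof}

\begin{example}
A smooth cubic surface has a K\"ahler-Einstein metric of positive scalar curvature \cite{Ti}, and it has no non-zero holomorphic vector fields. By \cite{AP}, its blow-ups at finitely many distinct points carry K\"ahler metrics of constant positive scalar curvature. For each $k\ge9$ we thus obtain such a metric on a blow-up $B$ of $\C P^2$ at $k$ points. It is not Einstein, since $c_1^2=9-k\le0$. It is not locally a product, since $B$ is simply connected and $b_2>2$.

The class $c_1(B)$ is primitive. So the canonical circle bundle is simply connected and spin, with $H_2\cong\mathbb Z^k$. By Smale's classification \cite{Sm}, it is $\#k(S^2\times S^3)$. Choosing $c^2=\Scal/2$ gives on each of these manifolds an $\calH$-parallel structure that is not quasi-Sasakian and whose characteristic connection has non-parallel torsion.
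\end{example}

\begin{thebibliography}{99}\small
\bibitem{ADDK} I. Agricola, D. Di Pinto, G. Dileo, M. Kuhrt, \emph{A new approach to the classification of almost contact metric manifolds via intrinsic endomorphisms}, arXiv preprint (2025).
\bibitem{AP} C. Arezzo, F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006), 179--228.
\bibitem{CDN} B. Cappelletti-Montano, A. De Nicola, \emph{Quasi-contact metric structures from Sasaki-Einstein metrics}, arXiv:2610.02073.
\bibitem{CD} B. Cappelletti-Montano, G. Dileo, \emph{Nearly Sasakian geometry and $SU(2)$-structures}, arXiv:1410.0942.
\bibitem{CG} D. Chinea, C. Gonzalez, \emph{A classification of almost contact metric manifolds}, Ann. Mat. Pura Appl. 156 (1990), 15--36.
\bibitem{DDY} A. De Nicola, G. Dileo, I. Yudin, \emph{On nearly Sasakian and nearly cosymplectic manifolds}, arXiv:1603.09209.
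\bibitem{DD} D. Di Pinto, G. Dileo, \emph{Anti-quasi-Sasakian manifolds}, arXiv:2211.16396.
\bibitem{FI} Th. Friedrich, S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.
\bibitem{Ga} A. S. Galaev, \emph{Holonomy of K-contact sub-Riemannian manifolds}, arXiv:2502.07543.
\bibitem{Lo} E. Loiudice, \emph{A dimensional restriction for a class of contact manifolds}, arXiv:1607.07202.
\bibitem{MC1} F. Mart\'in Cabrera, \emph{On the classification of almost contact metric manifolds}, arXiv:1802.08017.
\bibitem{MC2} F. Mart\'in Cabrera, \emph{Harmonic almost contact metric manifolds revisited}, arXiv:1907.02325.
\bibitem{Pu} C. Puhle, \emph{On generalized quasi-Sasaki manifolds}, arXiv:1211.2830.
\bibitem{Sm} S. Smale, \emph{On the structure of $5$-manifolds}, Ann. of Math. 75 (1962), 38--46.
\bibitem{Ti} G. Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. 101 (1990), 101--172.
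\end{thebibliography}

\end{document}
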